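\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{example}[definition]{Example}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\Tab}{Tab}

\begin{document}

\noindent{\Large From Many-Valued Connectives to Optimal Circuits:\\ Lupanov's Theorem for Arbitrary Bases}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent How large a circuit is needed to compute an arbitrary $k$-valued function from a given stock of connectives? Can the answer be read off their truth-tables? For $k=2$, Lupanov answered both questions in 1958. We answer them for every $k$ and every finite, functionally complete basis $B$ with positive weights. The hardest $n$-ary functions, and also almost all $n$-ary functions, have complexity $(\rho_B+o(1))k^n/n$. The constant $\rho_B$ is determined by a finite linear program, so it is rational and computable when the weights are rational. It need not be given by Lupanov's formula. What governs it is the least rank of a subgroup of a free group containing the paths along which a circuit transmits information. The upper and lower bounds are matched by means of a theorem on foldings of graphs in finite covers.
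\end{abstract}

\noindent{\small{\bf Keywords:} many-valued logic; functional completeness; circuit complexity; Shannon function; free groups; Stallings foldings}

\section{Introduction: measuring a basis of connectives}

In 2-valued logic, the price of functional completeness is known. Fix a finite complete set $B$ of connectives with positive weights. The \emph{Shannon function} $L_B(n)$ is the least weight that suffices to compute each $n$-ary function by a circuit over $B$. Following work of Shannon (1949) and Muller (1956), Lupanov (1958) proved that
\begin{equation}\label{eq:lupanov}
L_B(n)\sim\rho\,\frac{2^n}{n},\qquad \rho=\min_{\varphi\in B,\ r(\varphi)\ge2}\ \frac{w(\varphi)}{r(\varphi)-1},
\end{equation}
where $w(\varphi)$ is the weight of $\varphi$ and $r(\varphi)$ is its number of essential arguments. A Boolean basis is thus as good as its best connective.

With $k\ge3$ values, the order of growth is still $k^n/n$, but Lupanov's construction meets an obstacle. It chains copies of the best connective, and it relies on an essential argument of an essential argument being essential. A many-valued connective, however, may be unable to tell its own output values apart. It must then be read through other connectives, each of which may see only part of its output. Two questions arise: (i)~Does $L_B(n)\,n/k^n$ converge for every finite complete basis? (ii)~If so, can the limit be computed from the basis?

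The closest earlier work is Orlov's (1998a,b) on synthesis over $k$-valued bases. Orlov singles out the \emph{strongly essential} systems of functions, proves that almost all functions are strongly essential, and applies this to the design of circuits. Zakharova (1972) obtained asymptotics for formulae over a special weighted basis. For depth in place of size, Kochergin (2013) answered the analogue of (i) positively. On the negative side, when finite automata are allowed as basis elements, finding the asymptotics is algorithmically unsolvable (see Orlov 1998c).\footnote{Our account of these papers rests on their abstracts. We make no claim of priority for the observation that formula (\ref{eq:lupanov}) can fail for $k\ge3$.} To our knowledge, both (i) and (ii) have remained open for circuit size over an arbitrary basis. We answer both in the affirmative.

The idea is as follows. Almost all the information in a large circuit lies in its wiring. When a gate has several readers which see different parts of its value, some of the wiring has no effect on the function computed. We measure the part that does have an effect by the rank of a free group. Counting shows that a circuit cannot store more than this rank allows. The harder direction is that, after copying a circuit many times and permuting the wires between the copies, almost all of that capacity can be used.

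Section~\ref{sec:rank} defines the rank of a circuit and states the main theorem. Section~\ref{sec:fold} proves the result on graphs that we need. Sections~\ref{sec:lower} and~\ref{sec:upper} give the lower and the upper bound, which answer (i). Section~\ref{sec:lp} answers (ii) and works out two examples.

\section{Circuits and their rank}\label{sec:rank}

\subsection{Bases and circuits}

Throughout, $A=\{0,\dots,k-1\}$ with $k\ge2$, and logarithms are to base 2.

\begin{definition}[Basis, circuit]
A \emph{basis} is a finite set $B$ of operations of positive arity on $A$, with positive real weights, from which every operation on $A$ can be composed. A \emph{circuit} $C$ is a finite acyclic network of gates labelled by members of $B$. Each gate has one \emph{wire} per argument. This wire either leads to another gate, whose value it reads, or is an \emph{input wire}. In addition, $\out(C)\ge1$ \emph{output wires} lead from the outside to gates. The \emph{weight} $w(C)$ is the sum of the weights of the gates.
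\end{definition}

Wires are thus directed from the reader to what is read. Constants can be treated as unary operations. A circuit with one output computes a function once variables are assigned to its input wires. We write $L_B(F)$ for the least weight of a circuit computing $F$, and $L_B(n)$ for its maximum over all $F:A^n\to A$.

Let $\Tab(M)$ be the least weight that suffices, for every string of $M$ bits, to compute the bit at a given binary address. Boolean gates, and conversions between truth values and their binary codes, have circuits of constant weight over $B$. The standard Boolean bounds (Muller 1956; Lupanov 1958) therefore give the following.

\begin{fact}\label{fact:standard}
There is a constant $c_0$, depending only on $B$, such that $\Tab(M)\le c_0M/\log M$ for $M\ge2$, and such that selecting one of $m$ signals by its address takes weight at most $c_0m$. Polynomial-time computations have circuits of polynomial weight. In particular, $L_B(n)=O(k^n/n)$.
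\end{fact}

\subsection{Rank, and statement of the result}

\begin{definition}[Essential branches]
A \emph{branch} of $C$ is a path of wires that begins with an output wire and ends with an input wire. Unfolding $C$ from an output wire $x$ gives a formula $\Phi_x$, in which we use a separate variable $z_p$ for each branch $p$ beginning with $x$. The branch $p$ is \emph{essential} if $\Phi_x$ depends on $z_p$.
\end{definition}

\begin{definition}[Rank]
For a finite subset $W$ of a free group, $\mu(W)$ is the least rank of a subgroup containing $W$. The \emph{rank} $\mu(C)$ of a circuit is $\mu(W)$, where $W$ is the set of its essential branches, read as words in the free group on its wires.
\end{definition}

Group theorists call $\mu(W)$ the compressed rank of the subgroup generated by $W$.

\begin{definition}[Capacity]
A real $s>0$ is \emph{admissible} if there is $c\geq 0$ such that $\mu(C)\le s\,w(C)+c\out(C)$ for all circuits $C$ over $B$. The \emph{capacity} $\sigma_B$ is the infimum of the admissible numbers.
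\end{definition}

The capacity is finite, because $\mu(C)$ is at most the number of wires.

\begin{theorem}[Main theorem]\label{th:main}
For every $k\ge2$ and every basis $B$, we have $\sigma_B>0$. With $\rho_B=1/\sigma_B$:
\begin{itemize}
\item[(a)] $L_B(n)\sim\rho_B\,k^n/n$. Moreover, for each $\varepsilon>0$, the proportion of $n$-ary functions $F$ with $L_B(F)\le(1-\varepsilon)\rho_Bk^n/n$ tends to $0$.
\item[(b)] $\rho_B$ is the minimum of finitely many linear forms in the weights. These forms have nonnegative rational coefficients and can be computed from the truth-tables of $B$.
\end{itemize}
\end{theorem}

\section{Foldings in finite covers}\label{sec:fold}

This section concerns graphs only. We ask how many pairs of vertices must be identified by hand before a graph folds onto a given quotient, in the sense of Stallings (1983).

\subsection{Deficiency and cost}

Graphs are finite and directed. They may be disconnected and may have loops and parallel edges. An edge $e$ has source $e^-$ and target $e^+$. Vertices and edges are called \emph{cells}, $|G|$ is the number of cells of $G$, and $b(G)$ is the number of edges minus the number of vertices. A \emph{map} $f:\Gamma\to G$ is a graph morphism that is onto on cells. Its \emph{kernel} $\ker f$ relates the cells that have the same image.

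\begin{definition}[Deficiency]
A \emph{congruence} for $f$ is an equivalence relation contained in $\ker f$ under which related edges have related sources and related targets. The quotients of $\Gamma$ by congruences are the \emph{intermediate graphs} of $f$. Put
\[\dft(f)=b(G)-\min\{b(\Delta):\Delta\text{ intermediate}\}.\]
The map is \emph{dense} if the minimum is attained at $G$, and \emph{compressed} if it is attained at $\Gamma$.
\end{definition}

Suppose two distinct edges have the same image and share their source, or share their target. A \emph{fold} identifies them, together with their other endpoints. It preserves $b$ if those other endpoints were distinct, and lowers $b$ by one otherwise. A map that admits no fold is an \emph{immersion}.

\begin{definition}[Seeds]
An equivalence relation $\sim$ on the vertices of $\Gamma$ is \emph{closed} if, whenever $f(d)=f(e)$ for edges $d,e$, we have $d^-\sim e^-$ iff $d^+\sim e^+$. A set $Z$ of unordered pairs of vertices, each pair having a common image, \emph{generates} $f$ if every closed relation containing $Z$ relates all vertices with a common image. We call the members of $Z$ \emph{seeds}, and write $\sd(f)$ for the least size of a generating set.
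\end{definition}

\begin{definition}[Covers, cost]
A \emph{cover} of $G$ is a nonempty finite set $Q$ with a permutation $i\mapsto i\cdot e$ for each edge $e$. It defines a graph $G^Q$ with cells $(c,i)$, in which $(e,i)$ goes from $(e^-,i)$ to $(e^+,i\cdot e)$. Through $f$, it is also a cover of $\Gamma$, its \emph{pull-back}, and we get a map $f^Q:\Gamma^Q\to G^Q$. Put
\[\cost(f)=\inf_Q\ \sd(f^Q)/|Q|.\]
A cover $Q'$ \emph{refines} $Q$ if there are functions $\alpha_v:Q'\to Q$, one for each vertex $v$ and each with fibres of equal size, such that $\alpha_{e^+}(i\cdot e)=\alpha_{e^-}(i)\cdot e$ for all $e$ and $i$.
\end{definition}

This is a finite, relative analogue of the cost of a group action (see Gaboriau 2000). Refinement is transitive and is preserved by pull-back. Finitely many covers are all refined by their product.

\begin{lemma}\label{lem:basic}
Let $f:\Gamma\to G$ be a map.
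\begin{itemize}
\item[(a)] $\dft(f)\le\sd(f)$.
\item[(b)] If $Q'$ refines $Q$, then $\sd(f^{Q'})/|Q'|\le\sd(f^Q)/|Q|$. Also, $|Q|\cost(f)\le\cost(f^Q)$.
\item[(c)] Let $f_0$ be the restriction of $f$ to the preimage of a subgraph of $G$. If this preimage omits $m$ cells of $\Gamma$, then $|\cost(f)-\cost(f_0)|\le2m$.
\item[(d)] If $f=f_2\circ f_1$ and $f_2$ is compressed, then $\cost(f)\le\cost(f_1)+\cost(f_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Z$ generate $f$ and let $\Delta$ be intermediate. Identify the pairs of $Z$ in $\Delta$, which raises $b$ by at most $|Z|$. Then fold until the map to $G$ is an immersion. The induced relation on the vertices of $\Gamma$ is closed and contains $Z$. So this immersion is bijective on vertices, hence an isomorphism. Thus $b(G)\le b(\Delta)+|Z|$.

(b) A pair $\{(z,i),(z',i)\}$ with $f(z)=f(z')=v$ has $|Q'|/|Q|$ lifts $\{(z,i'),(z',i')\}$, where $\alpha_v(i')=i$. Consider a closed relation containing all lifts of a generating set for $f^Q$. The pairs all of whose lifts it contains form a closed relation for $f^Q$, which contains that generating set. So the lifts generate $f^{Q'}$. For the second claim, a cover $Q_1$ of $G^Q$ defines a cover $Q\times Q_1$ of $G$ with the same associated map.

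(c) Covers restrict to subgraphs and extend from them, so it suffices to prove the inequality for $\sd$. A generating set for $f_0$, together with pairs connecting each omitted fibre of vertices, generates $f$. Conversely, take a generating set for $f$. For each omitted fibre of edges, add pairs connecting their sources and pairs connecting their targets. Then discard all pairs of omitted vertices. A closed relation for $f_0$ containing the remaining pairs, extended by $\ker f$ on the omitted vertices, is closed for $f$ and contains the original seeds. So the remaining pairs generate $f_0$.

(d) Let $\Delta$ be the middle graph. A closed relation for $f$ that contains a generating set for $f_1$ contains $\ker f_1$ on vertices, and so descends to a closed relation for $f_2$. Hence $\sd(f)\le\sd(f_1)+\sd(f_2)$, and the same holds in each cover of $G$. By (b), it remains to show that every cover $Q$ of $\Delta$ is refined by the pull-back of a cover of $G$.

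This property of a map is preserved by composition. Now $f_2$ is a sequence of folds followed by an immersion, and none of the folds lowers $b$, since $f_2$ is compressed. So there are two cases to treat.

Consider a fold of $d,e$ with $d^-=e^-$ and $d^+\ne e^+$, the case of a common target being symmetric. We may assume $e^+\ne e^-$. Relabel the copy of $Q$ over $e^+$ so that $e$ acts as $d$ does. This leaves the action of $d$ unchanged, and the relabelled cover is a pull-back from the folded graph.

For an immersion $\Delta\to G$ we use Hall's (1949) completion argument. Let $Y$ be the vertex set of $\Delta^Q$. For an edge $c$ of $G$, the assignments $(e^-,i)\mapsto(e^+,i\cdot e)$, with $e$ over $c$, form a partial injection of $Y$. Extend it to a permutation of $Y$. These permutations act on the set $Q'$ of linear orders of $Y$, making it a cover of $G$. For a vertex $z$ of $\Delta$, let $\alpha_z$ send an order to that $i$ for which $(z,i)$ comes first in $\{z\}\times Q$. These functions show that the pull-back of $Q'$ refines $Q$.
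\end{proof}

\subsection{The folding theorem}

We now show that, in suitable covers, the bound of Lemma~\ref{lem:basic}(a) is essentially reversed. The proof moves a front along a long cyclic cover. It is modelled on the use of cyclic covers and minimal complexity in fibring theorems (Gabai 1983; Agol 2008; Kielak 2020), and on spatial coupling in coding theory (Kudekar, Richardson and Urbanke 2011).

\begin{theorem}\label{th:dense}
Every dense map has cost $0$.
\end{theorem}

\begin{proof}
Let $\|f\|$ be the number of unordered pairs of distinct cells with a common image. Suppose $f:\Gamma\to G$ is a counterexample with $\|f\|$ least.

\smallskip\noindent\emph{Step 1: every intermediate $\Delta$ other than $\Gamma$ and $G$ has $b(\Delta)>b(G)$.}
Otherwise $\Gamma\to\Delta$ and $\Delta\to G$ are dense and have smaller $\|\cdot\|$, so both have cost $0$. The second is compressed, and Lemma~\ref{lem:basic}(d) gives $\cost(f)=0$.

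\smallskip\noindent\emph{Step 2: $b(\Gamma)=b(G)$.}
If $b(\Gamma)>b(G)$, then two distinct edges have the same image. Delete one of them, obtaining a map $f'$ onto $G$. If we restore this edge to an intermediate graph $\Delta'$ of $f'$, we get an intermediate graph of $f$ other than $G$. So $b(\Delta')+1>b(G)$, and $f'$ is dense. Every closed relation for $f$ is closed for $f'$, in every cover. Hence $\cost(f)\le\cost(f')=0$, a contradiction.

\smallskip\noindent\emph{Step 3: $f$ is an immersion.}
By Steps 1 and 2, the result of a fold would have to be $G$. The empty set would then generate $f$.

\smallskip\noindent\emph{Step 4: a cyclic cover.}
Let $G_*$ consist of the cells of $G$ with at least two preimages. It is nonempty. Since $f$ is an immersion, the fibre of an edge injects into the fibre of each endpoint, so $G_*$ is a subgraph. Suppose its underlying undirected graph were a forest. Choose a root in each component, and match each edge with its endpoint farther from the root. This gives
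\[\sum_{\text{edges }c}(|f^{-1}c|-1)<\sum_{\text{vertices }v}(|f^{-1}v|-1),\]
contrary to Step 2. So some edge $a$ lies on an undirected cycle of $G_*$.

Let $\chi$ be $1$ on $a$ and its preimages, and $0$ on all other edges. Let $\widetilde\Gamma\to\widetilde G$ be the infinite cover with $Q=\mathbb Z$ and $i\cdot e=i+\chi(e)$. We say that the cell $(c,i)$ has \emph{level} $i$.

\smallskip\noindent\emph{Step 5: a minimal front.}
A \emph{front} is a sequence $U=(U_i)_{i\in\mathbb Z}$ of equivalence relations on the cells of $\Gamma$ such that:
\begin{itemize}
\item $U_{i+1}\subseteq U_i$ for all $i$;
\item $U_i=\ker f$ for all small enough $i$, and $U_i$ is equality for all large enough $i$;
\item if edges $d,e$ are related by $U_i$, then $d^-,e^-$ are related by $U_i$ and $d^+,e^+$ by $U_{i+\chi(e)}$.
\end{itemize}
Applying $U_i$ at level $i$ thus gives a congruence on $\widetilde\Gamma$. Fronts exist: take $\ker f$ for $i\le0$ and equality for $i\ge2$, and let $U_1$ be $\ker f$ on vertices and equality on edges.

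Let $\beta(U_i)$ be the number of its edge classes, minus the number of its vertex classes, minus $b(G)$. By Step 2, the sum $E(U)=\sum_i\beta(U_i)$ has finitely many nonzero terms. If $U_i=U_{i+1}$, then $U_i$ is a congruence for $f$, and $\beta(U_i)\ge0$ by density. There are at most $|\Gamma|$ other indices, and each contributes at least $-2|\Gamma|$. So $E$ is bounded below, and we fix a front $U$ minimizing it. After a shift, $U_i=\ker f$ for $i\le0$ and $U_i$ is equality for $i\ge m$, where $m\ge1$. Define the shifted fronts $U^j$ by $U^j_i=U_{i-j}$. They satisfy $U^j\subseteq U^{j+1}$ and $E(U^j)=E(U)$.

Fix $L>m$. Consider the part of $\widetilde\Gamma$ formed by the vertices of levels $0,\dots,L+m$ and the edges of levels $0,\dots,L+m-1$. Let $\Delta_j$ be its quotient by $U^j$, for $0\le j\le L$, and let $f_j:\Delta_j\to\Delta_{j+1}$ be the natural map, for $j<L$.

The fronts $U^j$ and $U^{j+1}$ differ only at levels $j+1,\dots,j+m$, which lie within this part. So each intermediate graph $\Delta$ of $f_j$ comes from a congruence $U'$ on $\widetilde\Gamma$ with $U^j\subseteq U'\subseteq U^{j+1}$. This $U'$ is again a front, because
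\[U'_{i+1}\subseteq U^{j+1}_{i+1}=U^j_i\subseteq U'_i.\]
Therefore $b(\Delta)-b(\Delta_j)=E(U')-E(U)\ge0$, with equality for $\Delta=\Delta_{j+1}$. Thus $f_j$ is both dense and compressed.

\smallskip\noindent\emph{Step 6: $\cost(f_j)=0$.}
A pair of distinct cells in $\ker f$ lies in $U_{i-1}\setminus U_i$ for exactly one $i$. Send it to the pair of its $U_i$-classes, placed at level $i+j$. This maps the pairs counted by $\|f\|$ onto those counted by $\|f_j\|$, so $\|f_j\|\le\|f\|$.

Suppose $\cost(f_j)>0$. Then $\|f_j\|=\|f\|$, so $f_j$ is a least counterexample too, and it is an immersion by Step 3. Also, the surjection just defined is a bijection. Hence two distinct $U_i$-classes within one $U_{i-1}$-class are always singletons. It follows that each cell $c$ of $G_*$ has a threshold $T(c)$: on the fibre of $c$, the relation $U_i$ is total for $i<T(c)$ and is equality for $i\ge T(c)$.

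Let $d\ne e$ be edges over an edge $c$ of $G_*$. They have distinct sources and distinct targets, and they are related by $U_{T(c)-1}$. So $T(c)\le T(c^-)$ and $T(c)+\chi(c)\le T(c^+)$. At level $T(c)+j$ they give distinct edges of $\Delta_j$ with the same image under $f_j$. As $f_j$ is an immersion, these have distinct sources and distinct targets, which gives the two reverse inequalities. Hence $\chi(c)=T(c^+)-T(c^-)$ throughout $G_*$. Summing with signs around a cycle through $a$ gives $\pm1=0$, a contradiction.

\smallskip\noindent\emph{Step 7: conclusion.}
By Lemma~\ref{lem:basic}(d), the map $\Delta_0\to\Delta_L$ has cost $0$. On the vertices of levels $m,\dots,L$ and the edges of levels $m,\dots,L-1$, it coincides with $\widetilde\Gamma\to\widetilde G$. This common part is also a restriction of $f^Q$, for the cyclic cover $Q=\mathbb Z/L$ defined by $\chi$. Each of the two restrictions omits at most $(2m+1)|\Gamma|$ cells. By Lemma~\ref{lem:basic}(b,c),
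\[L\cost(f)\le\cost(f^Q)\le4(2m+1)|\Gamma|.\]
Since $L$ is arbitrary, $\cost(f)=0$.
\end{proof}

\begin{corollary}[Folding theorem]\label{cor:fold}
$\cost(f)\le\dft(f)$ for every map $f$.
\end{corollary}

\begin{proof}
We use induction on $\dft(f)$, the case $0$ being Theorem~\ref{th:dense}. Suppose $\dft(f)>0$. Among the intermediate graphs with least $b$, choose $\Delta$ with fewest vertices. Then $\Gamma\to\Delta$ is dense and $\Delta\to G$ is compressed. Since $b(\Delta)<b(G)$, two vertices of $\Delta$ have the same image. Identify them to get $\Delta'$, so that $\Delta\to\Delta'$ has cost at most $1$. By the choice of $\Delta$, every intermediate graph of $\Delta'\to G$ has $b\ge b(\Delta)+1=b(\Delta')$. So $\Delta'\to G$ is compressed, with deficiency $\dft(f)-1$. Two applications of Lemma~\ref{lem:basic}(d) give $\cost(f)\le0+1+(\dft(f)-1)$.
\end{proof}

\subsection{Application: independent words}

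Substitute permutations for the letters in a set $W$ of words. We show that $\mu(W)$ of the resulting permutations can be chosen almost independently. For a single word, this is akin to Larsen's (2004) theorem that word maps have large image.

Let $X$ be a finite alphabet, and suppose the free group on $X$ acts on $Q$ on the right. For a finite set $Y$, an \emph{extension} of this action to $Q\times Y$ is given by permutations $\pi(x,i)$ of $Y$, for $x\in X$ and $i\in Q$, through $(i,y)\cdot x=(i\cdot x,\ y\cdot\pi(x,i))$.

\begin{theorem}\label{th:words}
Let $W\subseteq P$ be finite sets of nonempty positive words over $X$. There is $J\subseteq W$ with $|J|=\mu(W)$ such that, for every $\delta>0$, some action on a nonempty finite set $Q$ has the following properties.
\begin{itemize}
\item[(a)] $i\cdot p\ne i\cdot p'$ for all $i\in Q$ and all distinct $p,p'\in P$.
\item[(b)] For every finite $Y$, as $\pi$ ranges over the extensions to $Q\times Y$, the tuple of permutations induced by the words of $J$ takes at least $(|Y|!)^{(\mu(W)-\delta)|Q|}$ values.
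\end{itemize}
\end{theorem}

\begin{proof}
Let $G$ have one vertex and one loop for each letter, and put $d=|X|$. For $J\subseteq W$, let $\Gamma_J$ consist of a vertex $*$, a directed cycle at $*$ spelling each word of $J$, and a pendant edge out of $*$ for each letter. Let $f_J:\Gamma_J\to G$ be the labelling map. An intermediate graph $\Delta$ is connected, and its fundamental group, of rank $b(\Delta)+1$, maps onto a subgroup containing $J$. So $\dft(f_J)\le d-\mu(J)$.

By Corollary~\ref{cor:fold} and Lemma~\ref{lem:basic}(b), there is a single cover $Q$, of size $q$ say, such that every $f_J^Q$ has a generating set $Z_J$ of size at most $(d-\mu(J)+\delta)q$. Free groups are residually finite, so we secure (a) by taking a product with the regular action of a finite quotient that separates $P$.

Let $\pi_J$ be the tuple of permutations that an extension $\pi$ assigns to $J$. Give each edge $e$ of $\Gamma_J^Q$ the permutation $\pi(e)$ attached to its image in $G^Q$. Then $\pi_J$ records exactly the products along the lifts of the cycles. Removing the last edge of each such lift leaves a forest with roots $(*,i)$. Let $h(z)$ be the product along the path in this forest from a root to the vertex $z$.

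We claim that $\pi$ is determined by $\pi_J$ and the elements $h(z)h(z')^{-1}$ for $\{z,z'\}\in Z_J$. Suppose $\hat\pi$ has the same data, and put $D(z)=\hat h(z)^{-1}h(z)$. For each edge $e$, the product $h(e^-)\pi(e)h(e^+)^{-1}$ is either trivial or recorded by $\pi_J$. So it is the same for $\hat\pi$, that is,
\[\hat\pi(e)=D(e^-)\,\pi(e)\,D(e^+)^{-1}.\]
The relation $D(z)=D(z')$ is therefore closed, and it contains $Z_J$. Hence $D$ is constant on fibres. Each fibre contains a root, where $D=1$. So $\hat\pi=\pi$, as claimed.

There are $(|Y|!)^{dq}$ extensions, and by the claim each value of $\pi_J$ comes from at most $(|Y|!)^{|Z_J|}$ of them. On the other hand, $\pi_J$ is determined by the action of $\mu(J)$ generators of a subgroup containing $J$. For uniformly random $\pi$ and $|Y|\ge2$, the entropy of $\pi_J$ thus satisfies
\[\mu(J)-\delta\ \le\ \frac{H(\pi_J)}{q\log|Y|!}\ \le\ \mu(J)\qquad\text{for all }J\subseteq W.\]
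Entropy is submodular and $\delta$ is arbitrary, so $\mu$ is submodular. It is also monotone and integer-valued, with $0\le\mu(J)\le|J|$. It is therefore the rank function of a matroid on $W$.\footnote{The matroid property also follows from Jaikin-Zapirain's (2024) theorem that compressed subgroups of free groups are $L^2$-independent; see also Shomroni and Ta Shma (2026, Appendix C). That theorem is a homological counterpart of Corollary~\ref{cor:fold}. We need generation by seeds, which is why we gave a direct proof.} Take for $J$ a basis of this matroid. The lower bound on entropy gives (b).
\end{proof}

\subsection{Summary}

In suitable covers, a map is generated by about $\dft(f)$ seeds per sheet. As a consequence, $\mu(W)$ is the number of almost independent permutations that the words of $W$ can carry. We now return to circuits.

\section{The lower bound: what a circuit can store}\label{sec:lower}

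\subsection{The live graph}

Let $\varphi$ be an $r$-ary operation, let $R_1,\dots,R_r\subseteq A$ be nonempty, and put $R=\varphi(R_1,\dots,R_r)$. For an equivalence relation $\theta$ on $R$, define an equivalence relation $\theta^i$ on $R_i$ as follows: $a\mathrel{\theta^i}a'$ if replacing $a$ by $a'$ in position $i$ never changes the $\theta$-class of the value of $\varphi$, the other arguments ranging over their sets $R_j$. Call an equivalence relation \emph{proper} if it has at least two classes. Changing one argument at a time shows that
\begin{equation}\label{eq:hybrid}
a_i\mathrel{\theta^i}a'_i\text{ for all }i\quad\text{implies}\quad\varphi(a_1,\dots,a_r)\mathrel\theta\varphi(a'_1,\dots,a'_r).
\end{equation}
In particular, if $\theta$ is proper then some $\theta^i$ is proper.

In a circuit, give each input wire the range $A$, and compute a \emph{range} for each gate by the rule $R=\varphi(R_1,\dots,R_r)$. Along a branch $p$ from an output wire $x$, start with equality on the range of the first gate, and pass from $\theta$ to $\theta^i$ on leaving a gate by position $i$. Different arguments in $\Phi_x$ have disjoint variables. So, by induction, each relation obtained holds between two values just when exchanging them at that place never changes $\Phi_x$. Hence \emph{$p$ is essential iff all the relations along it are proper}. The same criterion applies when input wires are given smaller ranges and the variables are restricted accordingly.

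Let $G(C)$ be the graph whose vertices are the gates and one more vertex $*$, and whose edges are the wires. Output wires start at $*$, and input wires end there.

\begin{definition}[Live graph]
The \emph{live graph} of $C$ has as vertices $*$ and the pairs $(v,\theta)$ of a gate and a relation that occur along essential branches. Each output wire to a gate $v$ whose range has at least two elements gives an edge from $*$ to $(v,=)$. Whenever $\theta^i$ is proper, the $i$th wire of $v$ gives an edge out of $(v,\theta)$. This edge ends at $(u,\theta^i)$ if the wire leads to a gate $u$, and at $*$ if it is an input wire.
\end{definition}

By (\ref{eq:hybrid}), every directed path from $*$ in the live graph can be continued back to $*$. So this graph is strongly connected, and the branches that lift to it are exactly the essential ones.

\begin{lemma}\label{lem:graphrank}
Let $f:\Gamma\to G$ be a map onto a subgraph of $G(C)$, where $\Gamma$ is strongly connected and has exactly one vertex over $*$. If $W$ is the set of branches that lift to $\Gamma$, then
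\[\mu(W)=1+\min\{b(\Delta):\Delta\text{ intermediate}\}=1+b(G)-\dft(f).\]
\end{lemma}

\begin{proof}
The fundamental group of a strongly connected graph is generated by the directed closed paths at the base point. So the image of $\pi_1(\Gamma,*)$ in the free group on the wires is generated by $W$. The image of $\pi_1(\Delta,*)$ contains it, which gives $\mu(W)\le b(\Delta)+1$.

Conversely, let $K\supseteq W$ be a subgroup of rank $\mu(W)$. Then $\Gamma$ maps into the coset graph of $K$. Its image $\Delta_0$ is a connected subgraph, so $b(\Delta_0)+1\le\mu(W)$. Let $\Delta$ be obtained by identifying two cells of $\Gamma$ when they agree both in $\Delta_0$ and in $G$. An edge of $\Delta_0$ determines its wire, so $\Delta$ has as many edges as $\Delta_0$, and at least as many vertices. Hence $b(\Delta)+1\le\mu(W)$.
\end{proof}

\subsection{Counting}

\begin{theorem}\label{th:lower}
Let $s$ be admissible and let $0<\varepsilon<1$. At most $k^{(1-\varepsilon+o(1))k^n}$ functions $F:A^n\to A$ have $L_B(F)\le(1-\varepsilon)k^n/(sn)$.
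\end{theorem}

\begin{proof}
Put $V=(1-\varepsilon)k^n/(sn)$. Let $C$ be a circuit with one output and weight at most $V$ that computes a nonconstant function. Decorate its live graph $\Gamma$ as follows. At $(v,\theta)$, record $\theta$, the operation of $v$ and the ranges of its arguments. On each edge out of $(v,\theta)$, record its position. On each edge into $*$, record also the variable it reads.

The decorated graph, up to isomorphism, determines the function. Indeed, on any input the value of each gate lies in its range. By (\ref{eq:hybrid}), the $\theta$-class of the value of $v$ is determined by the classes or variables at the ends of the edges out of $(v,\theta)$. At the output gate, $\theta$ is equality.

By Lemma~\ref{lem:graphrank}, there is a connected intermediate graph $\Delta$ with $b(\Delta)+1\le r:=\lceil sV+c\rceil$. It has at most $m=O(V)$ cells. To describe $\Delta$ up to isomorphism, give a directed spanning tree, in $2^{O(V)}$ ways, and a multiset of at most $r$ further edges. The number of such multisets is at most
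\[\binom{m^2+r}{r}\le\Big(\frac{e(m^2+r)}{r}\Big)^{r}=2^{O(V)}V^{sV}.\]
The fibres of $\Gamma\to\Delta$ have size bounded in terms of $k$. So $\Gamma$ and its decoration take $O(\log n)$ further bits per cell of $\Delta$. The logarithm of the number of functions is therefore at most $sV\log V+O(V\log n)=(1-\varepsilon+o(1))k^n\log k$.
\end{proof}

Together with Fact~\ref{fact:standard}, this shows that $\sigma_B>0$. Letting $s$ decrease to $\sigma_B$ gives the lower bounds in Theorem~\ref{th:main}(a).

\section{The upper bound: storing a table in the wiring}\label{sec:upper}

We shall store a table with a small proportion of errors, and correct the errors separately.

\subsection{Sparse tables}

The correction is an instance of Lupanov's (1965) principle of local coding. Write $H_2$ for the binary entropy function.

\begin{lemma}\label{lem:sparse}
Fix $0<\eta\le1/2$. A string of $M$ bits with at most $\eta M$ ones can be looked up with weight $(c_0H_2(\eta)+o(1))M/\log M$.
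\end{lemma}

\begin{proof}
Cut the string into segments of length $a=\lceil\log^2M\rceil$. Encode a segment by its number $j$ of ones and its index among the $\binom aj$ possibilities. This takes at most $aH_2(j/a)+O(\log a)\le2a$ bits. By concavity, the concatenated codes fit in $(H_2(\eta)+o(1))M$ bits. Distribute these bits over $2a$ tables according to their position modulo $2a$. One access to each table then retrieves a whole code, and by Fact~\ref{fact:standard} these tables have the stated total weight. The starting positions of the codes occupy $O(\log M)$ tables of length $\lceil M/a\rceil$, of total weight $o(M/\log M)$. Addressing and decoding take weight polynomial in $\log M$.
\end{proof}

\subsection{Arbitrary tables}

\begin{theorem}\label{th:upper}
$\Tab(M)\le(\rho_B+o(1))M/\log M$.
\end{theorem}

\begin{proof}
Fix $0<s<\sigma_B$ and $0<\delta\le1/4$. Since $s$ is not admissible, some circuit $C$ has
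\begin{equation}\label{eq:good}
\mu:=\mu(C)>s\,\big(w(C)+c_0\out(C)\big).
\end{equation}
Apply Theorem~\ref{th:words}, with $P$ the set of all branches of $C$ and $W$ the set of essential ones, to get $J$ and $Q$. All of these stay fixed as $M$ grows. Put
\[\ell=\lfloor\log M-\sqrt{\log M}\rfloor,\qquad Y=\{0,1\}^\ell,\qquad I=Q\times Y,\qquad N=|I|,\qquad K=\mu N\ell.\]
Both $N$ and $K$ are $o(M/\log^aM)$ for every fixed $a$.

\smallskip\noindent\emph{Encoding.}
An extension $\pi$ to $I$ defines a string $u(\pi)\in\{0,1\}^K$, which lists the $Y$-component of $i\cdot p$ for all $i\in I$ and $p\in J$. The $Q$-components do not depend on $\pi$. So, for large $M$, the set $\mathcal U$ of these strings satisfies
\[|\mathcal U|\ge(2^\ell!)^{(\mu-\delta)|Q|}\ge2^{(\mu-\delta)N(\ell-2)}\ge2^{(1-2\delta)K}.\]
Let $d$ be the mean Hamming distance from a uniformly random string to $\mathcal U$. The bounded differences inequality (McDiarmid 1989) says that a function of $K$ independent bits, which changes by at most $1$ when one bit changes, falls at least $d$ below its mean with probability at most $e^{-2d^2/K}$. Hence $2^{-2\delta K}\le e^{-2d^2/K}$, and $d\le\sqrt\delta\,K$.

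Pad the given table and cut it into $m=\lceil M/K\rceil$ blocks $y_1,\dots,y_m$ of length $K$. If $z$ is uniformly random in $\{0,1\}^K$, so is each $y_t\oplus z$. We can therefore fix one string $z$ and extensions $\pi_1,\dots,\pi_m$ such that
\[y_t=u(\pi_t)\oplus z\oplus e_t,\]
where the strings $e_t$ contain at most $\sqrt\delta\,Km$ ones in all. Looking up $z$ takes weight $o(M/\log M)$. By Lemma~\ref{lem:sparse}, looking up the $e_t$ takes weight $(c_0H_2(\sqrt\delta)+o(1))M/\log M$.

It remains to answer the following query: given $(t,i,p,\nu)$, find bit number $\nu$ of the $Y$-component of $i\cdot p$ under $\pi_t$.

\smallskip\noindent\emph{The main part.}
Provide $N$ signals, called \emph{terminals}, indexed by $I$ and shared by all blocks. For each $t$, take copies $(v,i)$, $i\in I$, of each gate $v$ of $C$, and wire them according to $\pi_t$:
\begin{itemize}
\item if the wire $x$ leads from $v$ to a gate $v'$, then $(v,i)$ reads $(v',i\cdot x)$;
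\item if $x$ is an input wire of $v$, then $(v,i)$ reads the terminal $i\cdot x$;
\item if $x$ is an output wire leading to $v$, then the output $(t,x,i)$ reads $(v,i\cdot x)$.
\end{itemize}
The output $(t,x,i)$ is then the value of $\Phi_x$ when each variable $z_{p'}$ takes the value of the terminal $i\cdot p'$. A selector picks the output $(t,x,i)$ for which $x$ is the first wire of $p$. Since $Nm=(1+o(1))M/(\mu\log M)$, inequality (\ref{eq:good}) bounds the weight of the copies and the selector by
\[\big(w(C)+c_0\out(C)\big)Nm\le(1/s+o(1))\,M/\log M.\]

\smallskip\noindent\emph{Setting the terminals.}
Each $p\in J$ is essential. So we can fix values $c_{p,p'}$ for the variables $z_{p'}$ with $p'\ne p$, and two values $a_p^0,a_p^1$ for $z_p$, which give $\Phi_x$ two different values.

Give the elements of $I$ binary names of length $O(\log M)$. For each $(t,i)$, the points $i\cdot p'$ with $p'\in P$ are distinct, by Theorem~\ref{th:words}(a). Choose at most $|P|^2$ bit positions that tell their names apart. The \emph{key} of $(t,i)$ lists these positions and, for each $p'$, the pattern that the name of $i\cdot p'$ shows there. A key has $O(\log\log M)$ bits, and there are $Nm=\Theta(M/\log M)$ keys. By Fact~\ref{fact:standard}, they can be looked up with weight $O(M\log\log M/\log^2M)$.

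On the query $(t,i,p,\nu)$, each terminal $j$ compares its own name with the key of $(t,i)$. If it shows the pattern of some $p'\ne p$, it takes the value $c_{p,p'}$. If it shows the pattern of $p$, it takes the value $a_p^0$ or $a_p^1$, according to bit $\nu$ of the $Y$-component of $j$. Otherwise it takes the value $0$. The terminals together take weight $N(\log M)^{O(1)}=o(M/\log M)$. Each terminal $i\cdot p'$ now has its intended value, so the selected output reveals the required bit.

The remaining address arithmetic and decoding take weight polynomial in $\log M$. The total is $(1/s+c_0H_2(\sqrt\delta)+o(1))M/\log M$. Now let $\delta\to0$ and $s\to\sigma_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Only the upper bound remains. Fix $t$, cut the truth-table of $F:A^n\to A$ into groups of $t$ entries, and encode each group by $\lceil t\log k\rceil$ bits. This gives $\lceil t\log k\rceil$ binary tables of length $\lceil k^n/t\rceil$. By Theorem~\ref{th:upper}, uniformly in $F$,
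\[L_B(F)\le(\rho_B+o(1))\,\frac{\lceil t\log k\rceil}{t\log k}\cdot\frac{k^n}{n}+n^{O(1)}.\]
Since $t$ is arbitrary, the result follows.
\end{proof}

\section{Computing the constant}\label{sec:lp}

The definition of $\sigma_B$ ranges over infinitely many circuits, and rank is a global invariant. The folding theorem lets us replace rank by a count of seeds, and generation by seeds can be checked gate by gate.

\subsection{Tiles and links}

\begin{definition}[Tile]
A \emph{tile} $t$ consists of the following data.
\begin{itemize}
\item An operation $\varphi\in B$, with nonempty sets $R_1,\dots,R_r\subseteq A$ for its \emph{positions}. The range of $t$ is $R=\varphi(R_1,\dots,R_r)$.
\item A nonempty set $S$ of proper equivalence relations on $R$. Its two-element subsets are the \emph{pairs} of $t$.
\item A set $\{1,\dots,u\}$ of \emph{ports}, with $u\le|S|^2$, and for each $\theta\in S$ a port called its \emph{supplier}.
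\item A linear order on the pairs, and for each pair $\{\theta,\eta\}$ a \emph{reason}. This is one of: `seed'; `transitivity', provided that $\{\theta,\zeta\}$ and $\{\zeta,\eta\}$ are earlier pairs for some $\zeta$; a position $i$ for which $\theta^i$ and $\eta^i$ are both proper; a port.
\end{itemize}
Position $i$ is \emph{live} if $\theta^i$ is proper for some $\theta\in S$. Put $w(t)=w(\varphi)$ and
\[\gain(t)=\#\{\text{live positions}\}-1-\#\{\text{pairs with reason `seed'}\}.\]
\end{definition}

A tile describes a gate, and its ports stand for some of the wires that read the gate.

\begin{definition}[Link]
Let $i$ be a position of $t$, and let $j$ be a port of a tile $t'$ with range $R'$ and set of relations $S'$. Then $(t,i,t',j)$ is a \emph{link} if the following conditions hold.
\begin{itemize}
\item $R_i=R'$, and every proper $\theta^i$ with $\theta\in S$ belongs to $S'$.
\item Every member of $S'$ with supplier $j$ is $\theta^i$ for some $\theta\in S$.
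\item The orders of $t$ and $t'$ can be interleaved so that two things hold. Each pair $\{\theta,\eta\}$ of $t$ with reason $i$ either has $\theta^i=\eta^i$ or comes after the pair $\{\theta^i,\eta^i\}$ of $t'$. Each pair of $t'$ with reason $j$ is $\{\theta^i,\eta^i\}$ for some earlier pair $\{\theta,\eta\}$ of $t$.
\end{itemize}
\end{definition}

There are finitely many tiles and links, and they can be listed from the truth-tables. Take a variable $x_t\ge0$ for each tile and a variable $y_{t,i,t',j}\ge0$ for each link, subject to
\begin{equation}\label{eq:flow}
\sum_{t,i}y_{t,i,t',j}=x_{t'}\ \text{ for each port $j$ of each $t'$},\qquad
\sum_{t',j}y_{t,i,t',j}\le x_t\ \text{ for each position $i$ of each $t$}.
\end{equation}
Write $w(x)=\sum_tw(t)x_t$ and $\gain(x)=\sum_t\gain(t)x_t$. Let $\lambda_B$ be the maximum of $\gain(x)$ subject to (\ref{eq:flow}) and $w(x)\le1$. The feasible set is bounded and contains $0$.

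\subsection{The linear program gives the capacity}

To turn a solution into a circuit, we must reconcile the local orders. For this we use a known lemma on indistinguishable subsets (Jakobsen, S{\o}rensen and Conitzer 2015; Jakobsen 2015), of which we include a short proof. For a tuple $a$ and a set $I$ of indices, $a_I$ denotes the corresponding subtuple.

\begin{lemma}\label{lem:time}
For all $m$ and $\varepsilon>0$, there is a nonempty finite multiset $\mathcal T$ of strictly increasing $m$-tuples of integers with the following property. Whenever $|I|=|I'|$, some permutation $\alpha$ of $\mathcal T$ satisfies $\alpha(a)_{I'}=a_I$ for all but at most $\varepsilon|\mathcal T|$ members $a$.
\end{lemma}

\begin{proof}
Consider distributions of an increasing $m$-tuple $a$ from $\{1,\dots,n\}$. The sum, over all $I,I'$ of equal size, of the $\ell_1$-distances between the laws of $a_I$ and $a_{I'}$ is
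\[\max_g\ \mathbb E\sum_{I,I'}\big(g_{I,I'}(a_I)-g_{I,I'}(a_{I'})\big),\]
where the functions $g_{I,I'}$ take values in $[-1,1]$. For $n$ large enough, Ramsey's theorem gives, for every $g$, an $m$-set on whose $|I|$-subsets each $g_{I,I'}$ varies by at most $\varepsilon/4^m$. By the minimax theorem, some distribution makes the displayed maximum at most $\varepsilon$. All the total variation distances are then at most $\varepsilon/2$. A close enough rational approximation of this distribution gives $\mathcal T$.
\end{proof}

\begin{theorem}\label{th:lp}
$\sigma_B=\lambda_B$.
\end{theorem}

\begin{proof}
\emph{First, $\sigma_B\le\lambda_B$.} Let $C$ be a circuit, and let $f:\Gamma\to G$ be the map from its live graph onto its image in $G(C)$. By Corollary~\ref{cor:fold}, some cover $Q$, of size $q$, has a generating set $Z$ for $f^Q$ with $|Z|\le q(\dft(f)+1)$. List all pairs of distinct vertices in $\ker f^Q$, beginning with $Z$, so that each later pair follows from the earlier ones by one use of transitivity or of closure along an edge of $G^Q$.

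Each vertex of $G^Q$ over a gate $v$ now receives a tile. Its operation and ranges are those of $v$, and $S=\{\theta:(v,\theta)\in\Gamma\}$. The order and the reasons come from the list. For each $\theta\in S$, choose as supplier an incoming edge of $G^Q$ that has a lift ending at the copy of $(v,\theta)$. The ports are the incoming edges that serve as suppliers or as reasons. Every port that does not lie over an output wire gives a link.

Let $x$ and $y$ count these tiles and links. They satisfy the inequalities in (\ref{eq:flow}), and they satisfy the equations up to a total error of at most $q\out(C)$. The edges of $G$ are the live positions and at most $\out(C)$ output wires. So Lemma~\ref{lem:graphrank} gives
\[\gain(x)\ge q\big(b(G)+1-\out(C)\big)-|Z|\ge q\big(\mu(C)-2\out(C)\big).\]
By linear programming duality, there are reals $\alpha_{t,j}$ and $\beta_{t,i}\ge0$, depending only on $B$, such that
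\[\gain(t)\le\lambda_Bw(t)+\sum_j\alpha_{t,j}-\sum_i\beta_{t,i}\ \text{ for each tile},\qquad\alpha_{t',j}\le\beta_{t,i}\ \text{ for each link}.\]
Summing these with multiplicities $x$ and $y$ gives $\gain(x)\le\lambda_B\,q\,w(C)+q\out(C)\max|\alpha_{t,j}|$. Hence $\mu(C)\le\lambda_Bw(C)+c\out(C)$, with $c$ independent of $C$.

\smallskip\noindent\emph{Second, $\lambda_B\le\sigma_B$.} We now know that $\lambda_B>0$. The constraints (\ref{eq:flow}) define a pointed rational cone, and $w(x)>0$ at each of its nonzero points. So $\lambda_B=\gain(x)/w(x)$ for an integer point $(x,y)$ on an extreme ray. Form a finite directed graph with $x_t$ nodes of each tile $t$, and $y_{t,i,t',j}$ arcs from position $i$ of a $t$-node to port $j$ of a $t'$-node. By (\ref{eq:flow}), we can do this using each port exactly once and each position at most once. Below, implied constants may depend on this graph.

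The \emph{events} of a node are one initial event, followed by its pairs in their order. For each arc, interleave the events of its two ends as follows: the initial event of the target, then that of the source, then the pairs as in the definition of a link.

Take $\mathcal T$ from Lemma~\ref{lem:time}, with $m$ twice the largest number of events at a node, and put $q=|\mathcal T|$. Make a gate $(v,a)$ for each node $v$ and each $a\in\mathcal T$, and give its events the times $a_1,a_2,\dots$ in order. Consider an arc from $v$ to $v'$ whose interleaving puts the events of $v$ and $v'$ at the index sets $I$ and $I'$. The lemma gives permutations $\alpha,\alpha'$ of $\mathcal T$ such that, for all but $2\varepsilon q$ members $a$, the tuple $\alpha(a)$ begins with $a_I$ and $\alpha'(a)$ begins with $a_{I'}$. For each such $a$, copy the arc as a wire from $(v,\alpha(a))$ to $(v',\alpha'(a))$. The times then respect the interleaving along every wire.

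Make every unused position an input wire, and attach an output wire to every gate with an unused port. The times of the initial events decrease along wires, so we obtain a circuit $C$. It has $w(C)=q\,w(x)$ and $\out(C)=O(\varepsilon q)$.

Let $\Gamma$ have the vertices $*$ and $(g,\theta)$, for each gate $g$ and each $\theta$ in the set $S$ of its tile. Define the edges out of $(g,\theta)$ as in the live graph, using the ranges of the tile. Over an output wire to $g$, put an edge from $*$ to every $(g,\theta)$. Each $(g,\theta)$ has an outgoing edge, by (\ref{eq:hybrid}), and an incoming edge, from its supplier or from $*$. As $C$ is acyclic, $\Gamma$ is strongly connected. Let $f:\Gamma\to G$ be the map onto its image in $G(C)$.

Every branch that lifts to $\Gamma$ is essential. To see this, restrict each input wire to the set $R_i$ of its position, so that each gate has the range of its tile. The passage from $\theta$ to $\theta^i$ preserves inclusion. Hence the relations obtained along the branch, starting from equality, are contained in those on its lift, and so they are proper.

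Let $Z$ consist of all pairs with reason `seed', and all pairs at gates that have an output wire. Induction on time shows that $Z$ generates $f$: every other pair follows from earlier ones by its reason. If that reason is a position which became an input wire, the two edges concerned both end at $*$, and no earlier pair is needed. By Lemmas~\ref{lem:graphrank} and~\ref{lem:basic}(a),
\[\mu(C)\ge1+b(G)-|Z|\ge q\gain(x)-O(\varepsilon q).\]
For admissible $s$, it follows that $\gain(x)\le s\,w(x)+O(\varepsilon)$. Letting $\varepsilon\to0$ gives $\lambda_B\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
The cone (\ref{eq:flow}) does not depend on the weights. It has finitely many extreme rays, which are rational and computable. By Theorem~\ref{th:lp}, $\rho_B$ is the minimum of $w(x)/\gain(x)$ over those with $\gain(x)>0$. Each of these ratios is a linear form of the stated kind.
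\end{proof}

\subsection{Two examples}

Abelianizing shows that $\mu(C)$ is at least the number of input wires that end an essential branch. We use this in both examples.

\begin{example}[The Boolean case]
Let $\rho$ be as in (\ref{eq:lupanov}). For any $k$, only essential arguments are live, so Lemma~\ref{lem:graphrank} gives $\mu(C)\le b(G)+1\le w(C)/\rho+\out(C)$. Hence $\rho_B\ge\rho$. For $k=2$, chain $m$ copies of the best connective $\varphi$ through essential arguments. This circuit has rank at least $m(r(\varphi)-1)+1$. So $\rho_B=\rho$, and we recover Lupanov's theorem.
\end{example}

\begin{example}[A gate with two readers]
Let $k=6$, and view the truth values as the two bits and the four pairs of bits. Let $g(a,b,c,d)$ be the pair $(a\oplus b,c\oplus d)$, where an argument that is itself a pair is read as $0$. Let $p_1,p_2$ be the two projections on pairs, with value $0$ on bits. Give these three connectives weight $1$. Add the functionally complete binary connective $\omega$ of Webb (1935), with weight $14$. Formula (\ref{eq:lupanov}) would give $1/3$. We show that $\rho_B=3/2$.

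A \emph{block} is a $g$-gate read by a $p_1$-gate and a $p_2$-gate. Chain $m$ blocks by feeding the two projections of each block into positions $1$ and $3$ of the next. The result has weight $3m$, two outputs and rank at least $2m+2$. So $\sigma_B\ge2/3$.

Conversely, take any circuit. Call a $g$-gate \emph{ordinary} if it is read neither by an $\omega$-gate nor by an output wire. A wire between two $g$-gates never lifts to the live graph. So an ordinary $g$-gate carries at most two relations, namely agreement in the first coordinate and agreement in the second, and each requires a projection of the matching kind as reader. The two corresponding vertices share no wire. We may therefore keep them apart in an intermediate graph $\Delta$ that otherwise agrees with $G$.

Now count outgoing edges minus vertices in $\Delta$, gate by gate. An ordinary $g$-gate with two relations contributes at most $2$, and has weight $3$ together with two of its readers. One with a single relation contributes at most $1$, and has weight $2$ together with a reader. Projections contribute $0$, and $\omega$-gates at most $1$. There are at most $2\,\#\omega+\out(C)$ other $g$-gates, and each contributes at most $3$. Adding the output wires,
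\[\mu(C)\le b(\Delta)+1\le\tfrac23(\#g+\#p_1+\#p_2)+7\,\#\omega+4\out(C)\le\tfrac23w(C)+4\out(C).\]
So $\sigma_B=2/3$. If no gate is read twice, the same count gives $\mu(C)\le\frac12w(C)+4\out(C)$. Thus the capacity of this basis cannot be approached by tree-shaped circuits, unlike that of any Boolean basis.
\end{example}

\section{Conclusions and open issues}

Every finite complete basis of $k$-valued logic has a constant $\rho_B$ that governs both the worst-case and the typical size of circuits, and this constant can be computed from the basis. With two values, it reflects a single connective. With more, it reflects how several connectives can share out the distinctions that one of them makes. We end with three questions.

\begin{itemize}
\item How hard is it to compute $\rho_B$? Our linear program is very large as a function of $k$, and we have made no attempt to reduce it.
\item What happens for formulae over an arbitrary basis? Our decoders read some intermediate values several times. This is free in a circuit but not in a formula, so the upper bound does not transfer.
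\item How fast does $L_B(n)\,n/k^n$ converge? Our proof gives no useful rate, since the covers produced by Theorem~\ref{th:dense} may be very large. We do not know whether some bases really force slow convergence.
\end{itemize}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Agol, I. (2008). Criteria for virtual fibering. \emph{Journal of Topology}, 1:269--284.

Gabai, D. (1983). Foliations and the topology of 3-manifolds. \emph{Journal of Differential Geometry}, 18:445--503.

Gaboriau, D. (2000). Co\^ut des relations d'\'equivalence et des groupes. \emph{Inventiones Mathematicae}, 139:41--98.

Hall, M. (1949). Coset representations in free groups. \emph{Transactions of the AMS}, 67:421--432.

Jaikin-Zapirain, A. (2024). Free groups are $L^2$-subgroup rigid. arXiv:2403.09515.

Jakobsen, S. K. (2015). A numbers-on-foreheads game. arXiv:1502.02849.

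Jakobsen, S. K., S{\o}rensen, T. B., and Conitzer, V. (2015). Timeability of extensive-form games. arXiv:1502.03430.

Kielak, D. (2020). Residually finite rationally solvable groups and virtual fibring. \emph{Journal of the AMS}, 33:451--486.

Kochergin, A. V. (2013). Depth of functions of $k$-valued logic in finite bases. \emph{Vestnik Moskovskogo Universiteta, Ser.~1}, no.~1:56--59.

Kudekar, S., Richardson, T., and Urbanke, R. (2011). Threshold saturation via spatial coupling: why convolutional LDPC ensembles perform so well over the BEC. \emph{IEEE Transactions on Information Theory}, 57:803--834.

Larsen, M. (2004). Word maps have large image. \emph{Israel Journal of Mathematics}, 139:149--156.

Lupanov, O. B. (1958). On a method of circuit synthesis. \emph{Izvestiya VUZ, Radiofizika}, 1:120--140.

Lupanov, O. B. (1965). On an approach to the synthesis of control systems: the principle of local coding. \emph{Problemy Kibernetiki}, 14:31--110.

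McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.

Muller, D. E. (1956). Complexity in electronic switching circuits. \emph{IRE Transactions on Electronic Computers}, 5:15--19.

Orlov, V. A. (1998a). Realization of $k$-valued functions by circuits of functional elements. \emph{Mathematical Notes}, 64(3):371--376.

Orlov, V. A. (1998b). On strongly essential systems of functions in $P_k$. \emph{Discrete Mathematics and Applications}, 8(3):291--298.

Orlov, V. A. (1998c). On the complexity of the realization of functions of $k$-valued logic by schemes and formulas in functionally complete bases. \emph{Diskretnyi Analiz i Issledovanie Operatsii, Ser.~1}, 5(2):78--89.

Shannon, C. E. (1949). The synthesis of two-terminal switching circuits. \emph{Bell System Technical Journal}, 28:59--98.

Shomroni, Y. and Ta Shma, N. (2026). Probabilistic Hanna Neumann conjectures. arXiv:2601.00053.

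Stallings, J. R. (1983). Topology of finite graphs. \emph{Inventiones Mathematicae}, 71:551--565.

Webb, D. L. (1935). Generation of any $n$-valued logic by one binary operation. \emph{Proceedings of the National Academy of Sciences}, 21:252--254.

Zakharova, E. Yu. (1972). The realization of functions of the $P_k$ by formulae ($k\ge3$). \emph{Mathematical Notes}, 11(1):64--69.

\endgroup

\end{document}
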